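\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PNP}{\mathsf{P^{NP}}}
\newcommand{\PsP}{\mathsf{P^{\#P}}}
\newcommand{\optrev}{\textsc{OptRev}}
\newcommand{\optwel}{\textsc{OptWel}}
\newcommand{\pmo}{\{\pm1\}}

\title{Public Projects, Short Certificates,\\ and the Limits of Border's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

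\begin{document}
\maketitle

\begin{abstract}
Gopalan, Nisan, and Roughgarden proved that if an analog of Border's
theorem holds in a mechanism design setting, then the optimal revenue
of that setting can be computed in $\PNP$. They deduced that public
projects admit no such analog unless the polynomial hierarchy
collapses. Their proof runs the ellipsoid method with a membership
oracle. We give a short proof of both results that uses only linear
programming duality in its place. For public projects, an elementary
identity turns the upper bounds supplied by duality into exact values.
This removes the need for Toda's theorem as well, and strengthens the
collapse to $\PsP=\NP$.
\end{abstract}

\section{Introduction}

We begin with a small puzzle. Toss three fair coins and, for an
event~$E$, put
\[
\delta_i=\Prob[E\mid \text{coin $i$ is heads}]
        -\Prob[E\mid \text{coin $i$ is tails}].
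\]
The event that most of the coins are heads has
$\delta_1=\delta_2=\delta_3=1/2$. How would one convince a skeptic that
no event has $\delta_1+\delta_2+\delta_3>3/2$?

If the skeptic already accepts the inequalities
$\delta_i+\delta_j\le1$ for $i\ne j$, it is enough to add up the three
of them. By linear programming duality, this always works. Given a
complete list of accepted inequalities, however long, every true
linear bound follows by combining a few of them. We use this
observation to show that, for $n$ coins, no complete list is likely to
be easy to recognize.

\subsection{Relevance to Mechanism Design}

Think of the coins as the private types of $n$ players, and of $E$ as
the decision to build something. The conditional probabilities above
then form the \emph{interim allocation rule} of a mechanism for the
following problem.

\begin{definition}[Boolean Public Project]\label{d:pp}
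For a vector $a$ of $n$ positive integers, the environment $\env_a$ has
$n$ players and one project, which is either built for everyone or not
built. Player~$i$ values the project at $0$ or at $a_i$, with
probability $1/2$ each, independently of the other players.
\end{definition}

Revenue, welfare, and incentives depend on a mechanism only through its
interim rules, so a designer would like to know which interim rules
can be realized. For single-item auctions, Border~\cite{B91} answered
this question with an exponentially long list of simple linear
inequalities. Gopalan, Nisan, and Roughgarden~\cite{GNR} call any such
list of short, efficiently recognizable inequalities a
\emph{generalized Border's theorem}. Their main result is that even
Boolean public projects have none, unless the polynomial hierarchy
collapses. How much machinery does this result require?

\subsection{Summary of Results: A Proof by Duality}

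Let \optrev{} be the problem of computing the optimal expected revenue
of a given environment. We prove the following three
statements.\footnote{Results of~\cite{GNR} are numbered as in the arXiv
version. As in that paper, hardness is under Turing reductions, and we
write $\PNP$ for functions as well as for languages.}
\begin{enumerate}
\item In every setting with a generalized Border's theorem, \optrev{}
is in $\PNP$ (Theorem~\ref{t:main}). This is Theorem~3.3 of~\cite{GNR}.
\item \optrev{} is $\sharpP$-hard for Boolean public projects
(Theorem~\ref{t:hard}). This is Theorem~4.1 of~\cite{GNR}.
\item A generalized Border's theorem for Boolean public projects
implies $\PsP=\NP$ (Theorem~\ref{t:pp}). This strengthens
Corollary~4.2 of~\cite{GNR}, whose proof collapses the polynomial
hierarchy to $\PNP$ rather than to $\NP$.
\end{enumerate}

The original argument relies on two substantial theorems. One is the
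reduction from optimization to membership testing by the ellipsoid
method; see~\cite{GLS}. It is harder than the familiar reduction to
separation, and it needs extra care when, as for public projects, the
polytope is not full-dimensional. The other is Toda's
theorem~\cite{T91}. Our proofs of the three statements use neither, and
they never test a point for feasibility.

Instead we note that the optimum is the smallest upper bound that can
be obtained by combining a few inequalities from the list. Binary
search then gives the first statement. For the third, we pair each
public project with a complementary one, so that a positive combination
of their two optima is a known number. Two upper bounds that add up to
this number must both be exact. A $\sharpP$-hard quantity thus has
short proofs of its exact value.

For completeness, Section~\ref{ss:other} also derives the impossibility
results of~\cite{GNR} for matroid, unit-demand, and single-minded
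settings. The ellipsoid argument has a by-product that we neither need
nor reprove, namely that testing feasibility is itself $\sharpP$-hard.

\subsection{Related Work}

The closest work is~\cite{GNR}. From it we take the definitions, the
link between public projects and Khintchine constants
(Lemma~\ref{l:max} and the proof of Theorem~\ref{t:hard}),
identity~\eqref{eq:count} up to scaling, and, with minor changes, the
reductions of Section~\ref{ss:other}. All of these are proved below.
Roughgarden's later exposition~\cite{R20} follows the original route
through membership testing. So do the extensions by Dughmi and
Xu~\cite{DX16} to Bayesian persuasion and by Diakonikolas and
Pavlou~\cite{DP19} to power indices.

The use of dual solutions as certificates is due to Karp and
Papadimitriou~\cite{KP82}. They showed that the polytope of an
$\NP$-complete optimization problem has no tractable linear description
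unless $\NP=\coNP$. Lemma~\ref{l:cert} is their argument, applied to
interim rules. It certifies only upper bounds, while the known hardness
proof for public projects subtracts one optimum from another. The
complementary project of identity~\eqref{eq:comp} supplies the missing
lower bounds. We know of no earlier source for this step or for the
resulting collapse to $\NP$.

\section{Preliminaries}

\subsection{Settings and Mechanisms}

An \emph{environment} $\env$ has a set $U$ of players, a set $M$ of
items, and a non-empty family $\F\subseteq2^{U\times M}$ of allowed
allocations. Each player $i$ independently draws a valuation $v$, a
nonnegative rational vector indexed by $M$, from a finite set $V_i$
with rational probabilities $\pi_i(v)$. The description of $\env$ lists
these valuations and probabilities explicitly. When $|M|=1$ the
environment is \emph{single-parameter}, and we view $\F$ as a family of
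sets of players. Public projects have $\F=\{\emptyset,U\}$. A
\emph{setting} is a class of environments.

A mechanism maps reported valuations to a random allocation in $\F$ and
to nonnegative payments. Suppose that $i$ reports $v$ and the others
report truthfully. We write $y_i(v)\in[0,1]^M$ for the probabilities
with which $i$ receives the items, and $q_i(v)$ for her expected
payment. A vector $y$ that arises in this way is a \emph{feasible
interim allocation rule}. Any feasible $y$ can be paired with any
$q\ge0$, by charging $q_i(v)$ for the report $v$. The mechanism is
\emph{Bayesian incentive compatible} and \emph{interim individually
rational} if, for all $i$ and all $v,v'\in V_i$,
\begin{align}
v\cdot y_i(v)-q_i(v)&\ge v\cdot y_i(v')-q_i(v'),\label{eq:bic}\\
v\cdot y_i(v)-q_i(v)&\ge 0.\label{eq:iir}
\end{align}
The problems \optrev{} and \optwel{} ask for the maximum, over such
mechanisms, of the revenue $\sum_{i,v}\pi_i(v)\,q_i(v)$ and of the
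welfare $\sum_{i,v}\pi_i(v)\,v\cdot y_i(v)$, respectively.

\subsection{Two Textbook Facts}

\begin{fact}[Duality; see {\cite[Chapter 7]{S86}}]\label{f:lp}
Suppose that a finite system $A_j\cdot z\le b_j$ has a solution and
that $c\cdot z$ is bounded above on its solutions. Then the maximum of
$c\cdot z$ is attained, and it equals $\sum_j\lambda_jb_j$ for some
$\lambda\ge0$ such that $\sum_j\lambda_jA_j=c$ and the vectors $A_j$
with $\lambda_j>0$ are linearly independent.
\end{fact}

\begin{fact}[Counting partitions]\label{f:part}
Given positive integers $w_1,\ldots,w_n$ in binary, it is
$\sharpP$-hard to count the $x\in\pmo^n$ with
$w\cdot x=0$.\footnote{The reduction from 3SAT to Subset Sum
in~\cite[Section 34.5.5]{CLRS} preserves the number of solutions.
Appending $2W-T$ and $W+T$ to a Subset Sum instance with total $W$ and
target $T\le W$ gives a vector $w$ with exactly two such $x$ per
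solution.}
\end{fact}

\section{Generalized Border's Theorems and Short Certificates}

\subsection{Certifying Upper Bounds}

\begin{definition}[\cite{GNR}]\label{d:gbt}
A setting has a \emph{generalized Border's theorem} if each of its
environments $\env$ can be assigned a system $\Lin(\env)$ of rational
linear inequalities so that:
\begin{enumerate}
\item the solutions of $\Lin(\env)$ are exactly the feasible interim
allocation rules of $\env$;
\item given $\env$ and an inequality, one can decide in polynomial time
whether it is in $\Lin(\env)$;
\item the inequalities of $\Lin(\env)$ have encoding length polynomial
in that of $\env$.
\end{enumerate}
\end{definition}

A \emph{program} consists of an environment $\env$, a vector $z$ of
variables that includes $y$, a rational objective $c\cdot z$, and an
explicit list of rational linear \emph{side constraints} on $z$. Its
\emph{value} is the maximum of $c\cdot z$ subject to the side
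constraints and to the feasibility of $y$. We consider only programs
that are feasible and bounded.

A \emph{certificate} for a program is a list of inequalities
$A_j\cdot z\le b_j$, each a side constraint or a member of
$\Lin(\env)$, such that the $A_j$ are linearly independent and
$c=\sum_j\lambda_jA_j$ for some $\lambda\ge0$. The multipliers
$\lambda_j$ are then unique, and we call $\sum_j\lambda_jb_j$ the
\emph{bound} of the certificate.

\begin{lemma}\label{l:cert}
In a setting with a generalized Border's theorem, the value of a
program is the least bound of any of its certificates. Certificates
have polynomial length, and one can recognize them and compute their
bounds in polynomial time.
\end{lemma}

\begin{proof}
Every certificate and every feasible $z$ satisfy
$c\cdot z=\sum_j\lambda_jA_j\cdot z\le\sum_j\lambda_jb_j$. The system
$\Lin(\env)$ is finite by property~3, so by property~1 and
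Fact~\ref{f:lp} some bound equals the value. A certificate has at most
as many inequalities as there are variables, and each of them is
recognizable and short by properties~2 and~3. Gaussian elimination
checks independence and finds~$\lambda$.
\end{proof}

\subsection{Computing the Optimum}

\begin{theorem}\label{t:main}
In every setting with a generalized Border's theorem, \optrev{} and
\optwel{} are in $\PNP$.
\end{theorem}

\begin{proof}
Each problem asks for the value of a program in the variables $(y,q)$
with side constraints \eqref{eq:bic}, \eqref{eq:iir}, and $q\ge0$. A
constant allocation with no payments is feasible, and the objective is
bounded because $0\le q_i(v)\le v\cdot y_i(v)\le\|v\|_1$.

By Lemma~\ref{l:cert}, there is an $\ell$ of polynomial size such that
every bound has numerator and denominator less than $2^\ell$ in
absolute value. Distinct bounds therefore differ by more than
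$4^{-\ell}$. Whether some certificate has bound at most $t$ is an $\NP$
question. By binary search, find the least integer multiple $t$ of
$4^{-\ell}$ for which the answer is yes. All bounds that are at most
$t$ lie in $(t-4^{-\ell},t]$, so they all equal the value of the
program. Use the $\NP$ oracle to construct such a certificate bit by
bit, and output its bound.
\end{proof}

\section{Complexity of the Optimal Revenue and Welfare}

\subsection{Public Projects}

\begin{theorem}\label{t:pp}
If Boolean public projects have a generalized Border's theorem, then
$\PsP=\NP$. In particular $\NP=\coNP$, and the polynomial hierarchy
collapses to $\NP$.
\end{theorem}

\begin{theorem}\label{t:hard}
\optrev{} is $\sharpP$-hard for Boolean public projects.
\end{theorem}

Both theorems pass at once to the larger setting of all public
projects. Both proofs go through the \emph{Khintchine constant}
\[
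K(a)=\E\,|a\cdot x|,
\]
where, here and below, $x$ is a uniformly random vector of signs. For
an interim rule $y$ of $\env_a$, put $\delta_i=y_i(a_i)-y_i(0)$.

\begin{lemma}\label{l:max}
The maximum of $\sum_ia_i\delta_i$ over the feasible interim rules of
$\env_a$ is $K(a)$.
\end{lemma}

\begin{proof}
Let $x_i=1$ if player $i$ has value $a_i$, and $x_i=-1$ otherwise. An
allocation rule is an arbitrary function $f:\pmo^n\to[0,1]$, giving the
probability of building. It has $\delta_i=2\,\E[f(x)x_i]$, so
\[
\sum_ia_i\delta_i=2\,\E[f(x)\,(a\cdot x)]
\le2\,\E[\max\{a\cdot x,0\}]=K(a),
\]
by the symmetry of $a\cdot x$. Equality holds when $f$ is the indicator
of $a\cdot x>0$.
\end{proof}

The next lemma gives two identities. The first shows that $K$ is hard
to compute. The second provides the complementary project.

\begin{lemma}\label{l:id}
Let $w$ be a vector of $n$ positive integers, let $m=2^k$ be the least
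power of two exceeding $\sum_iw_i$, and put
\[
w^*=(2w_1,\ldots,2w_n,\;1,2,4,\ldots,2^{k-1},\;m+1).
\]
Then, writing $(w,1)$ for $w$ with a $1$ appended,
\begin{align}
K(w,1)-K(w)&=\Prob[w\cdot x=0],\label{eq:count}\\
K(w)+m\,K(w^*)&=m(m+1)+\textstyle\sum_iw_i^2.\label{eq:comp}
\end{align}
\end{lemma}

\begin{proof}
Let $S=w\cdot x$, an integer with $|S|\le m$. The quantity
$\frac12(|S+1|+|S-1|)-|S|$ is $1$ if $S=0$ and $0$ otherwise. Taking
expectations gives~\eqref{eq:count}.

The sum $\pm1\pm2\pm\cdots\pm2^{k-1}$ takes each odd value between $-m$
and $m$ exactly once. Adding $\pm(m+1)$ gives each of the $2m$ values
$2j$ with $0<|j|\le m$ exactly once. Hence
\[
m\,K(w^*)=\sum_{0<|j|\le m}\E\,|S+j|.
\]
The missing term $j=0$ is $K(w)$. With it restored, we are summing two
arithmetic progressions:
\[
\sum_{j=-m}^{m}|S+j|=\binom{m+S+1}{2}+\binom{m-S+1}{2}=m(m+1)+S^2.
\]
Since $\E[S^2]=\sum_iw_i^2$, this gives~\eqref{eq:comp}.
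\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pp}]
By Lemma~\ref{l:max}, $K(a)$ is the value of a program for $\env_a$
with no side constraints. Given $w$, compute $w^*$, which has
polynomial length. Guess certificates for $K(w)$ and $K(w^*)$, and
check that their bounds $\beta$ and $\beta^*$ satisfy
\[
\beta+m\beta^*=m(m+1)+\textstyle\sum_iw_i^2.
\]
By Lemma~\ref{l:cert} and~\eqref{eq:comp}, this takes polynomial time
and some guess passes. Since $\beta\ge K(w)$ and $\beta^*\ge K(w^*)$,
every guess that passes has $\beta=K(w)$.

An $\NP$ machine can therefore simulate an oracle for $K$, rejecting
whenever a check fails. By~\eqref{eq:count} and Fact~\ref{f:part},
$K$ is $\sharpP$-hard, so $\PsP\subseteq\NP$. The reverse inclusion is
trivial, and $\PsP$ is closed under complement.
\end{proof}

Payments played no part in this proof. They enter only when we
interpret $K(a)$ as a revenue.

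\begin{proof}[Proof of Theorem~\ref{t:hard}]
As $K$ is $\sharpP$-hard by~\eqref{eq:count} and Fact~\ref{f:part}, it
suffices to show that the optimal revenue of $\env_a$ is $K(a)/2$.
Constraint~\eqref{eq:iir} forces $q_i(0)=0$, and then \eqref{eq:bic}
gives $q_i(a_i)\le a_i\delta_i$. By Lemma~\ref{l:max}, the revenue
$\frac12\sum_iq_i(a_i)$ is at most $K(a)/2$.

For equality, build when $a\cdot x>0$, and charge $q_i(0)=0$ and
$q_i(a_i)=a_i\delta_i$. This rule is monotone, so $\delta_i\ge0$. A
player with value $a_i$ gets utility $a_iy_i(0)\ge0$ from either
report. A player with value $0$ gets $0$ from the truth and at most $0$
from a lie. Thus \eqref{eq:bic} and~\eqref{eq:iir} hold.
\end{proof}

\begin{remark}
To obtain just $\NP=\coNP$, one needs no counting classes. Adding
\eqref{eq:count} and~\eqref{eq:comp} shows that the Partition instance
$w$ has no solution if and only if
\[
K(w,1)+m\,K(w^*)\le m(m+1)+\textstyle\sum_iw_i^2,
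\]
and two certificates prove this inequality whenever it is true.
\end{remark}

\subsection{Matroid, Unit-Demand, and Single-Minded Environments}
\label{ss:other}

Nothing above depends on this subsection, which treats the remaining
settings of~\cite{GNR}. In a \emph{graphical matroid} environment, the
players are the edges of a graph and the allowed sets are the forests.
In a \emph{unit-demand} auction, the allowed allocations are the
matchings of players to items. In a \emph{single-minded} environment,
each player wants a known bundle of goods, and a set of players is
allowed if their bundles are disjoint.

\begin{theorem}\label{t:other}
\optwel{} is $\sharpP$-hard for graphical matroids, for unit-demand
auctions, and for single-minded players with bundles of size two. This
holds even if each player's valuation is uniform on at most two
possibilities.
\end{theorem}

Together with Theorem~\ref{t:main}, this gives the following.

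\begin{corollary}
None of these three settings has a generalized Border's theorem unless
$\sharpP\subseteq\PNP$, in which case the polynomial hierarchy
collapses by Toda's theorem~\cite{T91}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:other}]
The VCG mechanism maximizes welfare on every profile and satisfies
\eqref{eq:bic} and~\eqref{eq:iir}, so \optwel{} is the expectation of
the maximum welfare. Let $G$ be a graph with $\mu$ edges and distinct
nodes $s,t$. Let $p$ be the probability that $s$ reaches $t$ when each
edge is kept independently with probability $1/2$. Computing $p$ is
$\sharpP$-hard, both for directed and for undirected graphs~\cite{V79}.

\emph{Graphical matroids.} Take $G$ undirected, and give each edge the
value $0$ or $1$ uniformly. The maximum welfare is the size of a
spanning forest of the edges of value $1$. A new edge $st$ raises this
size by one exactly when it has value $1$ and $s,t$ are not already
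connected. So it raises \optwel{} by $(1-p)/2$.

\emph{Unit-demand auctions.} Take $G$ directed, and subdivide each edge
by a new node. Keep the first half always and the second half with
probability $1/2$. This preserves $p$, and each node now has at most
one random outgoing edge. Let $N$ be the number of nodes other than $s$
and $t$. Create a player for each node $u\ne t$ and an item for each
node $v\ne s$. Player $u$ values item $v$ at $1$ if $u=v$ or the edge
$(u,v)$ is kept, and at $0$ otherwise.

Matching nodes to themselves gives welfare $N$. If there is an
$s$--$t$ path, rematching each player on it to her successor gives
$N+1$. Conversely, take a matching $\sigma$ of welfare $N+1$. It is
injective and misses $s$, so the sequence
$s,\sigma(s),\sigma(\sigma(s)),\ldots$ never repeats. It therefore
follows kept edges and ends at $t$. Hence \optwel{} equals $N+p$.

\emph{Single-minded players.} Turn the players and items of the last
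construction into goods. Each pair $(u,v)$ that can have value $1$
becomes a player who wants those two goods and has that value. Again
\optwel{} equals $N+p$. To give everyone exactly two valuations,
replace each sure value $1$ by a uniform choice from
$\{1,1+\epsilon\}$, with $\epsilon=2^{-\mu}/(N+2)$. This raises
\optwel{} by less than $2^{-\mu}$. Since $p$ is a multiple of
$2^{-\mu}$, rounding down recovers it.
\end{proof}

\end{document}
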